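# Separating the Time and State Components of Volatility from a Single Path

Claude

*Autonomous unpublished manuscript*

### Summary

The volatility of a price may change because time passes or because the price moves. We study a diffusion whose variance is the product of an unknown function of time, called the clock, and an unknown function of the state. One path is observed at frequency $n$ over a fixed span. To our knowledge, it has not been known whether the state factor can then be estimated, or how fast. We show that it can be estimated consistently for every measurable clock that is bounded away from zero and infinity and is independent of the driving noise. If the clock has smoothness $\alpha>0$ and the state factor has smoothness $\beta\ge1$, the minimax rate is $n^{-\gamma/(2\gamma+1)}$, where $\gamma=\min(\alpha,\beta)$, with no logarithmic factor. The estimator multiplies time-domain forecast errors by price changes and averages the products over visits to the same state. The lower bound shows that a rough clock slows down estimation even when the state factor is known up to one parameter.

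*Some key words:* Additive model; High-frequency data; Local stochastic volatility; Minimax rate; Time change.

## 1. Introduction

Suppose that the volatility of an asset doubles during a month in which its price falls by a fifth. One explanation is that the asset is always more volatile at low prices. Another is that the month was turbulent for unrelated reasons. The first implies that volatility will subside when the price recovers, while the second does not, so they lead to different hedges. Can the two effects be told apart from that month's prices alone?

To make the question precise, consider the model
$$
dX_t=\mu_t\,dt+\sigma_t\,dW_t,\qquad \sigma_t^2=a_t\exp\{g(X_t)\},\qquad X_0=0, \tag{1}
$$
where $W$ is a Brownian motion and the clock $a$ is deterministic or independent of $W$. Volatilities of this form arise in time-changed diffusions (Mendoza-Arriaga et al., 2010) and in uncorrelated local stochastic volatility models, such as that of Hagan et al. (2002) with zero correlation. The data are $X_{t_i}$, with $t_i=i/n$ and $0\le i\le 2n$. The aim is to estimate $g$, which is defined only up to an additive constant, with $a$ and $\mu$ unknown.

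Each factor is well understood when the other is absent. For a constant clock, see Florens-Zmirou (1993), Hoffmann (1999), Jacod (2000) and Ella Mintsa (2025); the optimal rate is $n^{-\beta/(2\beta+1)}$. For constant $g$, see Genon-Catalot et al. (1992). Work on models with both effects takes the state dependence to be parametric (Fan et al., 2003), or uses a long span, local stationarity and smooth variation in time (Koo & Linton, 2012; Vogt, 2012). The closest identification result that we know is due to Datta & Stein (2025), who determine when a linear regression slope between two Gaussian fields can be estimated on a fixed domain.

On a fixed span, a good fit to the volatility path does not solve the problem. The path $t\mapsto g(X_t)$ has smoothness $1/2$. If the clock may be that rough, any change in $g$ can be absorbed into the clock without altering $\sigma_t^2$. What identifies $g$ is that the clock cannot respond to the next move of the price.

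We use this as follows. In a short window we forecast the variance from recent data, and multiply the forecast error by the price change since the forecast. The clock contributes nothing to the mean of this product, so the mean measures the local increment of $g$. One window is far too noisy, but the path returns to each level many times, and the errors from different visits are nearly uncorrelated. We average over visits and then add up over levels. Products of returns and volatility changes are familiar from estimation of the leverage effect (Wang & Mykland, 2014), and we borrow from Hoffmann (1999) the device of keeping equally many visits to each level. The main difficulty is to prevent small biases from accumulating over the levels.

Section 2 gives two local estimators, and Section 3 combines them. Section 4 shows that the resulting rate cannot be improved. Conditions and proofs are in the Appendix.

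## 2. Local Estimation of Volatility

We call $[0,1]$ and $[1,2]$ the first and second periods. Nothing can be learned about levels that are not visited. We therefore work on the event $\mathcal C$ that, in each period, some observation is at most $-1$ and another is at least $2$, and use the loss
$$
d(\hat g,g)=\inf_{b\in\mathbb R}\Big[\int_0^1\{\hat g(x)-g(x)-b\}^2dx\Big]^{1/2}.
$$
These particular intervals are chosen only for convenience. We write $U_n=O_{\mathcal C}(V_n)$ if
$$
\lim_{x\to\infty}\limsup_{n\to\infty}\ \sup\ \mathrm{pr}(\mathcal C\cap\{U_n>xV_n\})=0,
$$
where the inner supremum is over all models satisfying the stated conditions. Throughout, $K$ is the constant in those conditions, and $C$ and $c$ are generic positive constants that do not depend on $n$ or on the model.

### 2.1 Time-domain forecast

Let $\delta\to0$ be the reciprocal of an integer, with $k=\lceil n\delta^2\rceil\to\infty$. Divide the state space into bins $B_j=[x_j,x_{j+1})$, where $x_j=j\delta$. Divide each period into windows $[T_m,T_m+\tau]$ of length $\tau=Lk/n$, where $L=\lceil 2Ke^{3K}\rceil+3$, and discard any remainder. Thus $\tau\asymp\delta^2$. Put $T_m'=T_m+k/n$.

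Let $\tilde g$ be a pilot estimator that is computed from the first period and satisfies Condition (A2). The choice $\tilde g=0$ is allowed. Write
$$
Y_i=n(X_{t_{i+1}}-X_{t_i})^2,\qquad \tilde Y_i=Y_i\,e^{-\tilde g(X_{t_i})},\qquad \bar a_i=n\int_{t_i}^{t_{i+1}}a_t\,dt .
$$
Let $f=g-\tilde g$, and let $f_j$ be its average over $B_j$. The local oscillation of $f$ is measured by
$$
\varepsilon_j^2=\frac1\delta\int\{f(z)-f_j\}^2e^{-|z-x_j|/\delta}dz,\qquad \varepsilon^2=\delta\sum_{0\le j<1/\delta}\varepsilon_j^2 .
$$
Since $f$ is Lipschitz, we always have $\varepsilon_j\le C\delta$.

Fix an integer $r\ge1$, and let $\mathcal P$ be the polynomials of degree less than $r$. In each window of the second period, fit an element of $\mathcal P$ by least squares to the first $k$ pairs $(t_i,\tilde Y_i)$. Extend it over the window and truncate it to $[K^{-1}e^{-2K},Ke^{2K}]$. Call the resulting values $\hat v_i$; they are known at time $T_m'$. When $X_{T_m}\in B_j$, put
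$$
\eta_m^2=\frac1k\sum_{T_m\le t_i<T_m+\tau}(\hat v_i-\bar a_ie^{f_j})^2,\qquad
\omega_m^2=\inf_{P\in\mathcal P}\frac1\tau\int_{T_m}^{T_m+\tau}\{a_t-P(t)\}^2dt .
$$

**Proposition 1.** *Assume (A1), (A2) and $\mu=0$. On the event $X_{T_m}\in B_j$,*
$$
E(\eta_m^2\mid\mathcal F_{T_m})\le C(\omega_m^2+\varepsilon_j^2+k^{-1}).
$$

We measure the overall roughness of the clock by
$$
\omega(a,h)^2=\sup\sum_I\ \inf_{P\in\mathcal P}\int_I\{a_t-P(t)\}^2dt,
$$
where the supremum is over finite families of disjoint intervals $I\subset[0,2]$ of length at most $h$. Approximation in $L^2$ by continuous functions shows that $\omega(a,h)\to0$ as $h\to0$, for every bounded measurable $a$.

### 2.2 Pilot fit in the state domain

A pilot is needed only to exploit a clock that is smoother than Brownian motion. Under (A3) and (A4), let
$$
\gamma=\min(\alpha,\beta),\qquad \rho_n=n^{-\gamma/(2\gamma+1)},\qquad \delta\asymp n^{-1/(4\gamma+2)}. \tag{2}
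$$
Then $\tau^\gamma\asymp k^{-1/2}\asymp\rho_n$. Take a smallest $\rho_n$-net, in $L^2[0,2]$, of the clocks satisfying (A1) and (A3). Take a smallest $\rho_n$-net, in the uniform norm on $[-1,2]$, of the functions satisfying (A2) and (A4). Both nets are chosen inside their classes. Let $(\tilde a,\tilde g)$ minimize
$$
\sum_{i<n}\{Y_i-\bar a_i'\,e^{g'(X_{t_i})}\}^2\,1(-1\le X_{t_i}\le2)
$$
over pairs $(a',g')$ from the two nets.

**Theorem 1.** *Under (A1)–(A4) and (2), this pilot satisfies $\varepsilon=O_{\mathcal C}(\rho_n)$.*

Thus least squares finds the shape of $g$ over distances of order $\delta$. The theorem does not say that $\tilde g$ is close to $g$, because errors of size $\rho_n$ could add up over the $1/\delta$ bins. The next step removes this accumulated error.

## 3. Separation of the Time and State Components

We first estimate the increment of $f$ across each bin, and then study the sum of these estimates.

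### 3.1 Estimation of the increments

A window in the second period is a *visit* to $B_j$ if both $X_{T_m}$ and $X_{T_m'}$ lie in $B_j$. For such a window, put $\lambda_j=e^{\tilde g(x_j)}/\delta^2$ and
$$
\hat s_i=\frac{\lambda_j}n\sum_{T_m'\le t_l<t_i}\hat v_l .
$$
This forecasts the variance accumulated since $T_m'$, in units of $\delta^2$. Let $i_1$ and $i_2$ be the first indices at which $\hat s_i\ge1$ and $\hat s_i\ge2$. They are known at time $T_m'$, and the choice of $L$ keeps them in the window. With $\varphi(\cdot\,;v)$ the $N(0,v)$ density, define
$$
w_m=\frac{1(X_{t_{i_1}}\in B_j)}{\delta\,\varphi(X_{t_{i_1}}-X_{T_m'};\delta^2)},\qquad
D_m=\frac{2\lambda_jw_m}{n\delta}\sum_{i_1\le i<i_2}(X_{t_i}-X_{t_{i_1}})(\tilde Y_i-\hat v_i). \tag{3}
$$

Each part of (3) has a purpose. The price change is a martingale when $\mu=0$, so unforeseen moves of the clock cause no bias. The bounded weight $w_m$ makes the starting level effectively uniform on $B_j$. The indices $i_1$ and $i_2$ give all visits nearly the same variance, whatever the clock. As a result, $D_m$ estimates $\bar f(x_{j+1})-\bar f(x_j)$, where
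$$
\bar f=2\int_0^1 s\,\{f*\varphi(\cdot\,;s\delta^2)\}\,ds
$$
is the same function for all visits and all bins. These increments telescope.

Let $N$ be the largest power of two such that every bin in $[0,1)$ receives at least $N$ visits. Let $\hat\Delta_j$ be the average of $D_m$ over the first $N$ visits to $B_j$. The estimator is
$$
\hat g(x)=\tilde g(x)+\sum_{0\le l<j}\hat\Delta_l,\qquad x\in B_j. \tag{4}
$$
If some bin receives no visit, set $\hat g=\tilde g$.

### 3.2 Sampling properties

**Theorem 2.** *Assume (A1) and (A2).*

*(a) For any pilot, $d(\hat g,g)=O_{\mathcal C}\{\varepsilon+\omega(a,\tau)+k^{-1/2}\}$.*

*(b) With $\tilde g=0$, we have $d(\hat g,g)1_{\mathcal C}\to0$ in probability for every fixed clock.*

*(c) If (A3), (A4) and (2) also hold, the pilot of Section 2.2 gives $d(\hat g,g)=O_{\mathcal C}(\rho_n)$. When $\alpha\le1/2$, so does $\tilde g=0$.*

Part (b) requires no continuity of the clock. A random clock independent of $W$ is covered by conditioning on its path, on the event that the path satisfies the conditions. For example, if $\log a$ is a fractional Brownian motion with index $H$, then (A1) and (A3) hold with $\alpha=H$ and a finite random $K$, by the Besov regularity established in Ciesielski et al. (1993). The rate is then $n^{-H/(2H+1)}$, which is $n^{-1/4}$ for a Brownian volatility factor.

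## 4. Optimality of the Rate

The logarithm of the variance in (1) is additive in time and state. In standard additive regression, each component can be estimated as well as if the others were known (Horowitz et al., 2006). One might therefore expect the rate for $g$ to depend only on $\beta$. This is not so.

**Theorem 3.** *There is $c>0$ such that, for all large $n$ and every estimator $\hat g$,*
$$
\sup\ \mathrm{pr}\big(\mathcal C\cap\{d(\hat g,g)\ge c\rho_n\}\big)\ge c,
$$
*where the supremum is over models satisfying (A1)–(A4). With $n^{-\alpha/(2\alpha+1)}$ in place of $\rho_n$, the bound holds even if $g$ is known to have the form $g(x)=\theta\sin x$.*

Theorems 2 and 3 identify $\rho_n$ as the minimax rate. In particular, the rate for a known clock remains attainable if and only if $\alpha\ge\beta$.

## 5. Conclusions

We have shown that the state component of volatility can be recovered from one path on a fixed span, however irregular the clock, and have found the optimal rate for all $\alpha>0$ and $\beta\ge1$.

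Some restriction on feedback from the price to the clock is unavoidable. For any other bounded Lipschitz function $g^*$, the adapted clock $a_t\exp\{(g-g^*)(X_t)\}$, combined with $g^*$, produces the same path. Our tuning uses $K$ and, for the optimal rate, $\alpha$ and $\beta$. Adaptation to these quantities, state factors that are not Lipschitz, and microstructure noise are not treated here.

## 6. Appendix

The following conditions are used, with a fixed constant $K\ge2$.

**(A1)** The clock $a:[0,2]\to[1/K,K]$ is measurable and nonrandom. The drift is progressively measurable, with $|\mu_t|\le K$.

**(A2)** $|g(x)|\le K$ and $|g(x)-g(y)|\le K|x-y|$ for all real $x$ and $y$.

**(A3)** For some $\alpha>0$, and with $r=\lfloor\alpha\rfloor+1$, we have $\omega(a,h)\le Kh^\alpha$ for $0<h\le2$.

**(A4)** For some $\beta\ge1$, the Hölder norm of order $\beta$ of $g$ on $[-1,2]$ is at most $K$.

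By Girsanov's theorem and the Cauchy–Schwarz inequality, every event $A$ determined by $X$ satisfies $\mathrm{pr}(A)\le C\,\mathrm{pr}_{\mu=0}(A)^{1/2}$. We may therefore take $\mu=0$ in the proofs of Theorems 1 and 2. We let $\mathcal F_t$ be the filtration of $X$, and continue the process beyond time 2 with $a=1$.

Itô's formula splits a squared return into integrated variance and a martingale increment, as in Fan et al. (2007):
$$
Y_i=n\int_{t_i}^{t_{i+1}}\sigma_t^2dt+2n\int_{t_i}^{t_{i+1}}(X_t-X_{t_i})\,dX_t .
$$
With (A2), this gives
$$
Y_i=\bar a_ie^{g(X_{t_i})}+O(n^{-1/2})+\zeta_i,\qquad \zeta_i=Y_i-E(Y_i\mid\mathcal F_{t_i}), \tag{5}
$$
where the remainder is bounded by $Cn^{-1/2}$. Since $\sigma$ is bounded, $E(e^{c|\zeta_i|}\mid\mathcal F_{t_i})\le C$. For a given bin $B_j$, put $\chi=e^{f-f_j}-1$ and $\tilde\zeta_i=\zeta_ie^{-\tilde g(X_{t_i})}$. Then $|\chi|\le C|f-f_j|$ and
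$$
\tilde Y_i=\bar a_ie^{f_j}\{1+\chi(X_{t_i})\}+O(n^{-1/2})+\tilde\zeta_i. \tag{6}
$$
We also use the elementary bound
$$
|z-y|^b\,\varphi(z-y;v)\le Cv^{(b-1)/2}e^{-|z-x_j|/\delta}\qquad(y\in B_j,\ 0<v\le C\delta^2,\ b=0,1,2). \tag{7}
$$

**Proof of Proposition 1.** Let $P$ attain the infimum defining $\omega_m$. Its cell averages $\bar P_i$ form a polynomial in $i$ of degree less than $r$, and $k^{-1}\sum(\bar a_i-\bar P_i)^2\le C\omega_m^2$ by Jensen's inequality.

Before truncation, $\hat v_i$ is a linear combination of the first $k$ values $\tilde Y_l$. The weights are nonrandom, are bounded by $C/k$, and reproduce polynomials in $\mathcal P$. Truncation can only move $\hat v_i$ towards $\bar a_ie^{f_j}$. Hence (6) and the orthogonality of the $\tilde\zeta_l$ give
$$
E(\eta_m^2\mid\mathcal F_{T_m})\le C\Big[\omega_m^2+\frac1k+\frac1k\sum_{l=0}^{k-1}E\{\chi(X_{T_m+l/n})^2\mid\mathcal F_{T_m}\}\Big].
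$$
The term with $l=0$ is bounded. By Lemma 1 below and (7), the term with index $l\ge1$ is at most $C(k/l)^{1/2}\varepsilon_j^2$. Summing completes the proof. ∎

**Lemma 1.** *For $0<t-s\le2$, the transition density of $X$ satisfies $p_{s,t}(x,y)\le C\varphi\{y-x;C(t-s)\}$ and*
$$
\Big|p_{s,t}(x,y)-\varphi\Big(y-x;\ e^{g(x)}\int_s^ta_u\,du\Big)\Big|\le C(t-s)^{1/2}\varphi\{y-x;C(t-s)\}.
$$

**Proof.** A deterministic time change reduces the claim to $a=1$ and $s=0$. The first inequality is the classical Gaussian bound for a uniformly parabolic equation with bounded Hölder coefficients (Friedman, 1964, Ch. 1). Duhamel's formula gives
$$
p_{0,t}(x,y)-\varphi(y-x;te^{g(y)})=\frac12\int_0^t\!\!\int p_{0,u}(x,z)\{e^{g(z)}-e^{g(y)}\}\,\partial_z^2\varphi\{y-z;(t-u)e^{g(y)}\}\,dz\,du .
$$
By (A2), the inner integral is at most $C(t-u)^{-1/2}\varphi(y-x;Ct)$ in absolute value. The right side is therefore bounded by $Ct^{1/2}\varphi(y-x;Ct)$. Replacing $g(y)$ by $g(x)$ on the left causes an error of the same form. ∎

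**Proof of Theorem 1.** *Step 1: the fitted variance.* The net for $g$ has log-cardinality at most $C\rho_n^{-1/\beta}$ (Kolmogorov & Tikhomirov, 1959).

For the clock, project onto piecewise polynomials on successive dyadic partitions, and stop at a level $J$ with $2^{-J\alpha}\asymp\rho_n$. The difference between the projections at levels $l$ and $l-1$ has norm at most $C2^{-l\alpha}$ and lies in a space of dimension $r2^l$. Cover it to accuracy $c\rho_n/(J-l+1)^2$. The resulting log-cardinality is at most $C\sum_{l\le J}2^l(J-l+1)\le C\rho_n^{-1/\alpha}$. Hence there are at most $\exp(Cn\rho_n^2)$ candidate pairs.

For a candidate $(a',g')$, put
$$
b_i=\{\bar a_i'e^{g'(X_{t_i})}-E(Y_i\mid\mathcal F_{t_i})\}\,1(-1\le X_{t_i}\le2).
$$
These variables are bounded and predictable. For a small fixed $u>0$, the variables $\exp(\pm u\sum b_i\zeta_i-Cu^2\sum b_i^2)$ have mean at most one. A union bound shows that, with probability tending to one,
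$$
\Big|\sum b_i\zeta_i\Big|\le\tfrac14\sum b_i^2+Cn\rho_n^2
$$
for all candidates. By (5), the candidate nearest the truth has $\sum b_i^2\le Cn\rho_n^2$. Comparing its criterion with that of the minimizer gives the same bound for the minimizer.

Let $a^\circ$ and $\tilde a^\circ$ be the step functions formed from the cell averages of $a$ and $\tilde a$. On window $m$ of the first period, let $P$ and $\tilde P$ be the $L^2$ projections of $a$ and $\tilde a$ onto $\mathcal P$. They are bounded by $C$, with derivatives bounded by $C/\tau$. Define
$$
R_m^2=\frac1\tau\int_{T_m}^{T_m+\tau}\Big[\{\tilde a^\circ_t-a^\circ_te^{f(X_t)}\}^2\,1(-\tfrac34\le X_t\le\tfrac74)+(a^\circ-P)^2+(\tilde a^\circ-\tilde P)^2\Big]dt .
$$
In the first term, replacing $X_t$ by the preceding observation, and the interval by $[-1,2]$, costs $O(1/n)$ in expectation. The other two terms contribute at most $C(\tau^{2\alpha}+k^{-2})$ to $\tau\sum R_m^2$. Thus
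$$
\tau\sum_mR_m^2=O_{\mathcal C}(\rho_n^2). \tag{8}
$$

*Step 2: windows with repeated crossings.* Local time is taken with respect to $\sigma_t^2dt$. We need the following consequence of time change, Brownian scaling and the Ray–Knight theorem (Revuz & Yor, 1999, Chs V and XI).

(P) Follow $X$ from its first visit to $y$ after a given time until its next visit to $y'\ne y$. The minimum of its local time over the middle two thirds of the interval between $y$ and $y'$, divided by $|y-y'|$, is positive and has a universal law.

Cut a window into $2r$ equal parts, and let $B=B_j\cup B_{j+1}$. Call the window *good for $j$* if $X_{T_m}\in B_j$ and, on each of the $r$ even-numbered parts, the local time is at least $c_1\delta$ throughout $B$.

Given $X_{T_m}\in B_j$, Lemma 1 shows that, with probability at least $c$, every even part starts below $x_j-\delta$ and ends above $x_j+3\delta$. By (P), the window is then good with probability at least $c/2$, provided $c_1$ is small. Lemma 2 below therefore applies to good windows.

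Let $V_j$ be the variance of $f$ under the uniform law on $B$. We claim that
$$
V_j\le CR_m^2\quad\text{whenever window } m \text{ is good for } j. \tag{9}
$$
As $f$ is bounded, we may assume that $R_m$ is less than a small constant. Since $a^\circ\ge1/K$ and $|P'|\le C/\tau$, we then have $P\ge1/(2K)$ on the window.

On the $l$th even part, with local time $\Lambda_l$, define
$$
\nu_l(dt)=\frac{1(X_t\in B)\,\sigma_t^2}{2\delta\,\Lambda_l(X_t)}\,dt .
$$
By the occupation formula, $\nu_l$ is a probability measure under which $X_t$ is uniform on $B$. Its density is at most $C/\tau$, so
$$
\int\{\tilde P/P-e^{f(X_t)}\}^2d\nu_l\le CR_m^2 .
$$
Let $\bar q$ be the average of $e^f$ over $B$. It follows that $|\int(\tilde P/P)\,d\nu_l-\bar q|\le CR_m$. By continuity, each even part contains a point at which $|\tilde P-\bar qP|\le CR_m$. These $r$ points are at least $\tau/(2r)$ apart, so Lagrange interpolation extends the bound to the whole window. Therefore $\int\{e^{f(X_t)}-\bar q\}^2d\nu_1\le CR_m^2$, which implies (9).

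*Step 3: summation.* A window is good for at most one $j$. By (8), (9) and Lemma 2, $\delta\sum V_j=O_{\mathcal C}(\rho_n^2)$, where the sum is over $x_j\in[-1/2,3/2]$. Since $(f_{i+1}-f_i)^2\le4V_i$,
$$
\frac1\delta\int_{B_l}(f-f_j)^2\le C(1+|l-j|)\sum_{\min(j,l)\le i\le\max(j,l)}V_i .
$$
Multiply by $\delta e^{-|l-j|}$ and sum over $l$ and $0\le j<1/\delta$. Bins outside $[-1/2,3/2]$ contribute at most $Ce^{-c/\delta}$, because $f$ is bounded. This gives $\varepsilon^2\le C\delta\sum V_j+Ce^{-c/\delta}$, and the theorem follows. ∎

**Lemma 2.** *Fix a period and continue its windows indefinitely. Suppose that the events $G_{mj}\in\mathcal F_{T_m+\tau}$ satisfy $\mathrm{pr}(G_{mj}\mid\mathcal F_{T_m})\ge c$ on $\{X_{T_m}\in B_j\}$. Let $N_j$ count the windows inside the period for which $G_{mj}$ occurs. Then*
$$
\max\{(\delta N_j)^{-1}:x_j\in[-\tfrac12,\tfrac32]\}=O_{\mathcal C}(1).
$$

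**Proof.** On $\mathcal C$, the period contains a passage from $-1$ to $2$ or from $2$ to $-1$. By (P), its local time is at least $\ell$ throughout $[-1/2,3/2]$, except on an event whose probability tends to zero with $\ell$, uniformly over models.

Fix $\ell$ and $j$. Let $S_1$ be the first hitting time of $x_j$ after the period starts, and let $S_{l+1}$ be the first one after $S_l+3\tau$. By Tanaka's formula, the local time $\Lambda_l^*$ gained at $x_j$ during $[S_l,S_l+3\tau]$ satisfies $E(e^{\Lambda_l^*/\delta}\mid\mathcal F_{S_l})\le C$. For $Q=\lfloor c_2\ell/\delta\rfloor$ with $c_2$ small,
$$
\mathrm{pr}\Big(\sum_{l\le Q}\Lambda_l^*\ge\ell\Big)\le C^Qe^{-\ell/\delta}\le e^{-\ell/(2\delta)} .
$$
On $\mathcal C$, outside these exceptional events, $S_{Q+1}$ must lie in the period. So do the first $Q$ intervals $[S_l,S_l+3\tau]$.

Each such interval contains the window that starts in $[S_l+\tau,S_l+2\tau)$. By Lemma 1 and the hypothesis, $G_{mj}$ occurs for that window with conditional probability at least $c$, given $\mathcal F_{S_l}$. By Chernoff's bound, at least $cQ/2$ of these events occur, except with probability $e^{-cQ/8}$. A union bound over the $O(1/\delta)$ bins finishes the proof. ∎

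**Proof of Theorem 2.** Condition on $\mathcal F_1$, so that $f$ is fixed. Put $R=\varepsilon+\omega(a,\tau)+k^{-1/2}$. For a visit to $B_j\subset[0,1)$, put $\vartheta_m=\varepsilon_j+\eta_m+k^{-1/2}$.

There are $O(\delta^{-2})$ windows, so Lemma 1 gives
$$
\sum_m\mathrm{pr}(X_{T_m}\in B_j)\le1+C\sum_{1\le m\le C\delta^{-2}}m^{-1/2}\le C/\delta .
$$
Also $\sum\omega_m^2\le\omega(a,\tau)^2/\tau$. Proposition 1 now yields
$$
E\sum_{\text{visits}}\vartheta_m^2\le CR^2/\delta^2. \tag{10}
$$

Let $\Delta_l=\bar f(x_{l+1})-\bar f(x_l)$. For a nonrandom integer $N'$, define
$$
Z_j(N')=\frac1{N'}\sum_{0\le l<j}\ \sum_m(D_m-\Delta_l).
$$
The inner sum is over the first $N'$ visits to $B_l$, or over all of them if there are fewer. Whether window $m$ enters the sum is known at time $T_m'$.

Centre each $D_m$ at its conditional mean given $\mathcal F_{T_m'}$. The centred terms are martingale differences, and by Lemma 3 below and (10), their sum has second moment at most $CR^2/\delta^2$. By the same lemma, the remaining terms have total absolute value at most $C\delta\sum\vartheta_m\le C(\sum\vartheta_m^2)^{1/2}$. Hence
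$$
EZ_j(N')^2\le CR^2/(N'\delta)^2 .
$$
Summing over the powers of two with $N'\ge\ell/\delta$ gives
$$
E\Big\{\delta\sum_{0\le j<1/\delta}Z_j(N)^2\,1(N\ge\ell/\delta)\Big\}\le CR^2/\ell^2 .
$$
By Lemma 1, visits satisfy the hypothesis of Lemma 2. Thus $(N\delta)^{-1}=O_{\mathcal C}(1)$, and $\delta\sum_jZ_j(N)^2=O_{\mathcal C}(R^2)$.

For $x\in B_j$, (4) gives
$$
\hat g(x)-g(x)+\bar f(0)=Z_j(N)+\bar f(x_j)-f(x).
$$
By (7), $|\bar f(x_j)-f_j|\le C\varepsilon_j$. Moreover $\int_{B_j}(f-f_j)^2\le C\delta\varepsilon_j^2$. This proves (a).

Part (b) follows from $\varepsilon\le C\delta$ and $\omega(a,\tau)\to0$. Part (c) follows from Theorem 1 and (2), together with the fact that $\delta\le C\rho_n$ when $\alpha\le1/2$. ∎

**Lemma 3.** *On a visit to $B_j$,*
$$
|E(D_m\mid\mathcal F_{T_m'})-\Delta_j|\le C\delta\vartheta_m,\qquad E(D_m^2\mid\mathcal F_{T_m'})\le C\vartheta_m^2 .
$$

**Proof.** All expectations are conditional on $\mathcal F_{T_m'}$. Write $\xi_i=X_{t_i}-X_{t_{i_1}}$, and note that $w_m\le C$ and $\lambda_j/n\asymp1/k$. By (6),
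$$
\tilde Y_i-\hat v_i=\tilde\zeta_i+O(n^{-1/2})+(\bar a_ie^{f_j}-\hat v_i)+\bar a_ie^{f_j}\chi(X_{t_i}). \tag{11}
$$

Insert (11) into (3). By orthogonality, the first term contributes $O(1/k)$ to the second moment. By the Cauchy–Schwarz inequality, the next two contribute $O(1/n)$ and $O(\eta_m^2)$. The last contributes $O(\varepsilon_j^2)$, because Lemma 1 and (7) with $b=2$ give $E\{w_m^2\xi_i^2\chi(X_{t_i})^2\}\le C\delta^2\varepsilon_j^2$. This proves the second bound.

For the mean, the first term of (11) contributes zero. So does the third, since it is known at time $T_m'$ and $E(w_m\xi_i)=0$. The second contributes $O(n^{-1/2})$. In the fourth, replace $X_{t_i}$ by $X_t$ for $t\in[t_i,t_{i+1}]$. The function $\chi$ is Lipschitz and is $O(\delta)$ on $B_j$, so this changes the mean of $D_m$ by $O(n^{-1/2})$.

Now change time to
$$
s(t)=\lambda_je^{f_j}\int_{T_m'}^ta_u\,du,
$$
and let $q_s$ be the transition density of $X$ in this time scale. Put $s_1=s(t_{i_1})$ and $s_2=s(t_{i_2})$. Both lie in $[c,C]$, and the definitions of $i_1$ and $i_2$ give
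$$
|s_1-1|+|s_2-2|\le C(\eta_m+k^{-1}). \tag{12}
$$
With $x=X_{T_m'}$, we have obtained
$$
ED_m=\frac2{\delta^2}\int_{B_j}\frac{q_{s_1}(x,y)}{\varphi(y-x;\delta^2)}\int_0^{s_2-s_1}H_s(y)\,ds\,dy+O(n^{-1/2}), \tag{13}
$$
where $H_s(y)=\int(z-y)\chi(z)q_s(y,z)\,dz$.

For $y\in B_j$ we have $g(y)=\tilde g(x_j)+f_j+O(\delta)$. Hence Lemma 1 gives
$$
|q_s(y,z)-\varphi(z-y;s\delta^2)|\le C\delta\,\varphi(z-y;Cs\delta^2)\qquad(0<s\le C).
$$
By this and (12), the ratio in (13) is bounded and equals $1+O(\delta+\eta_m+k^{-1})$. Next use (7) with $b=1$, the expansion $\chi=f-f_j+O\{(f-f_j)^2\}$, and Gaussian integration by parts. They give
$$
|H_s(y)|\le C\delta\varepsilon_j,\qquad H_s(y)=s\delta^2\{f*\varphi(\cdot\,;s\delta^2)\}'(y)+O(\delta^2\varepsilon_j+\delta\varepsilon_j^2).
$$
Substitute these into (13), and use (12) to replace $s_2-s_1$ by 1. The result is
$$
ED_m=\int_{B_j}\bar f'(y)\,dy+O\{\varepsilon_j(\delta+\varepsilon_j+\eta_m+k^{-1})+n^{-1/2}\}.
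$$
The integral is $\Delta_j$. The remainder is $O(\delta\vartheta_m)$, since $\varepsilon_j\le C\delta$ and $n^{-1/2}\le C\delta k^{-1/2}$. ∎

**Proof of Theorem 3.** We use a submodel with an explicit likelihood. For smooth $g$, let
$$
G(x)=\int_0^xe^{-g(y)/2}dy,\qquad U_t=\int_0^ta_u^{1/2}dW_u,\qquad X=G^{-1}(U).
$$
Then (1) holds with $\mu_t=a_tg'(X_t)e^{g(X_t)}/4$. We take $1/2\le a\le2$, with $g$ and $g'$ uniformly small, so that (A1) and (A2) hold. With $A_i=\bar a_i/n$, the density of the observations is
$$
\mathcal L(y;a,g)=\prod_{i<2n}\varphi\{G(y_{i+1})-G(y_i);A_i\}\,e^{-g(y_{i+1})/2}. \tag{14}
$$
Since $U$ is Gaussian, $\mathrm{pr}(\mathcal C)\ge p_0>0$ for all these models and all large $n$.

*Step 1: the bound $n^{-\beta/(2\beta+1)}$.* Take $a=1$. For two functions $g$ and $g^*$, put $u=(g^*-g)\circ G^{-1}$ and $Z_i=n^{1/2}(U_{t_{i+1}}-U_{t_i})$. Let $[\,\cdot\,]_i$ denote the average over the segment from $U_{t_i}$ to $U_{t_{i+1}}$. The $i$th term of the log-likelihood ratio of $g$ to $g^*$ is
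$$
\tfrac12Z_i^2\big([e^{-u/2}]_i^2-1\big)+\tfrac12u(U_{t_{i+1}})=\tfrac12\{u(U_{t_{i+1}})-Z_i^2[u]_i\}+O(Z_i^2\|u\|_\infty^2).
$$
The expression in braces has mean zero, by Gaussian integration by parts. The Kullback–Leibler divergence is therefore at most $Cn\|g-g^*\|_\infty^2$.

Let $h=1/\lceil n^{1/(2\beta+1)}\rceil$. Place $1/h$ disjoint, rescaled copies of a smooth bump with integral zero in $[0,1]$, each of width $h$ and height $c_0h^\beta$. For small $c_0$, every sum of such bumps satisfies (A4). By the Varshamov–Gilbert bound, at least $2^{1/(8h)}$ of these sums are pairwise at distance at least $cc_0h^\beta$. Their divergences are at most $Cc_0^2/h$.

For small $c_0$ and large $n$, Fano's inequality shows that any test among them has maximal error probability at least $1-p_0/2$; see Tsybakov (2009, Ch. 2) for both tools. Intersecting with $\mathcal C$ leaves probability at least $p_0/2$, which proves the bound.

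*Step 2: a prior on the clock.* Let $\psi$ be the cardinal B-spline of degree $r+1$, and put $\psi_{jl}(t)=\psi(2^jt-l)$. Keep the $O(2^j)$ indices $l$ for which the support meets $[0,2]$. Choose $J$ with $2^J\asymp n^{1/(2\alpha+1)}$, and set
$$
\log a^z=\kappa\sum_{j=0}^J\sum_l2^{-j\alpha}z_{jl}\psi_{jl}.
$$
The $z_{jl}$ are independent, with density proportional to $(1-x^2)^2$ on $[-1,1]$. Write $\pi$ for their joint density.

To check (A3), split the sum at $2^{-j}\asymp h$. The finer levels contribute $O(\kappa h^\alpha)$ uniformly. For $1\le i\le r$, the $i$th derivative of the sum of the coarser levels is $O(\kappa h^{-i(1-\alpha/r)})$. The $r$th derivative of its exponential is thus $O(\kappa h^{\alpha-r})$. Taylor's theorem gives (A3) for a small fixed $\kappa$, and also $1/2\le a^z\le2$.

Let $p_\theta(y)=\int\pi(z)\mathcal L(y;a^z,\theta\sin)\,dz$, and take $\theta=c_0n^{-\alpha/(2\alpha+1)}$. We show that $p_\theta$ is close to the corresponding density $p_*$ for $g=0$.

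*Step 3: absorbing the state effect into the clock.* Given $y$, put $u(t)=\sin y_{\lfloor nt\rfloor}$, extended as a constant on each side of $[0,2]$. Define
$$
Q_j=\sum_lu(l2^{-j})\psi_{jl},\qquad Q_{-1}=0 .
$$
By the refinement equation for B-splines, $Q_j-Q_{j-1}=\sum_lc_{jl}\psi_{jl}$ on $[0,2]$. For $j\ge1$, the coefficient $c_{jl}$ is $u(l2^{-j})$ minus a convex combination of values of $u$ at points within $C2^{-j}$ of $l2^{-j}$.

Put $b_{jl}=2^{j\alpha}c_{jl}/\kappa$, so that $a^{z-\theta b}=a^ze^{-\theta Q_J}$. Let $E$ refer to the joint law of $(z,y)$ when $g=0$. Then $E(c_{jl}^2\mid z)\le C2^{-j}$, and hence
$$
\theta^2\sum_{j,l}E(b_{jl}^2\mid z)\le C\theta^22^{2J\alpha}\le Cc_0^2. \tag{15}
$$

Define
$$
M(\theta)=\frac{\pi(z-\theta b)\,\mathcal L(y;a^{z-\theta b},\theta\sin)}{\pi(z)\,\mathcal L(y;a^z,0)} .
$$
For each fixed $y$, translate $z$ by $\theta b$ in the integral defining $p_\theta(y)$. The Cauchy–Schwarz inequality then gives $\int(p_*p_\theta)^{1/2}\ge EM(\theta)^{1/2}$. The reflection $y\mapsto-y$ preserves the law under $E$ and turns $M(\theta)$ into $M(-\theta)$. By the inequality of arithmetic and geometric means,
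$$
\int(p_*p_\theta)^{1/2}\ge E\{M(\theta)M(-\theta)\}^{1/4}. \tag{16}
$$

By the explicit form of $\pi$, the prior factor on the right of (16) is at least $(1-\Sigma_1)_+$, where
$$
\Sigma_1=\theta^2\sum_{j,l}b_{jl}^2\{(1-z_{jl})^{-2}+(1+z_{jl})^{-2}\}.
$$
Since $E(1\pm z_{jl})^{-2}<\infty$, (15) gives $E\Sigma_1\le Cc_0^2$.

For the likelihood factor, let $A_i(\theta)=\int_{t_i}^{t_{i+1}}a_t^ze^{-\theta Q_J(t)}dt$ and $Z_i=(y_{i+1}-y_i)/A_i(0)^{1/2}$. Let $F_i(\theta)$ be the average of $e^{-\theta\sin(x)/2}$ between $y_i$ and $y_{i+1}$. By (14), the $i$th log-likelihood ratio in $M(\theta)$ is
$$
-\frac12\log\frac{A_i(\theta)}{A_i(0)}-\frac{Z_i^2}2\Big\{\frac{F_i(\theta)^2A_i(0)}{A_i(\theta)}-1\Big\}-\frac\theta2\sin y_{i+1}. \tag{17}
$$
Put
$$
m_i=\min(|y_{i+1}-y_i|,2)+\sup_{t_i\le t\le t_{i+1}}|Q_J(t)-\sin y_i| .
$$
Then $m_i\le4$ and $Em_i^4\le C2^{-2J}$. Taylor's theorem gives
$$
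\log\{A_i(\theta)/A_i(0)\}=-\theta u_i+O(\theta^2m_i^2),\qquad \log F_i(\theta)^2=-\theta u_i'+O(\theta^2m_i^2),
$$
where $u_i$ and $u_i'$ do not depend on $\theta$ and lie within $m_i$ of $\sin y_i$. When (17) is added to its value at $-\theta$, the linear terms cancel, leaving $O\{\theta^2m_i^2(1+Z_i^2)\}$.

The likelihood factor in (16) is therefore at least $e^{-\Sigma_2}$, where $\Sigma_2=C\theta^2\sum_im_i^2(1+Z_i^2)$. The $Z_i$ are standard normal, so $E\Sigma_2\le C\theta^2n2^{-J}\le Cc_0^2$. We conclude that
$$
\int(p_*p_\theta)^{1/2}\ge1-E\Sigma_1-E\Sigma_2\ge1-Cc_0^2 .
$$

For small $c_0$, the total variation distance between the two mixtures is thus at most $p_0/2$. Since $d(0,\theta\sin)\ge c\theta$, no estimate is at distance less than $c\theta/2$ from both functions. The two probabilities that $\mathcal C$ occurs together with a loss of at least $c\theta/2$ therefore sum to at least $p_0/2$. One of them is at least $p_0/4$, and the same is true for some fixed clock in the support of the prior. This proves the bound $n^{-\alpha/(2\alpha+1)}$ and, with Step 1, the theorem. ∎
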